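# A REDUCTION THEOREM FOR GENERALIZED HARISH-CHANDRA MODULES WITH ARBITRARY MINIMAL $\mathfrak k$-TYPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a semisimple complex Lie algebra and let $\mathfrak k$ be an algebraic subalgebra reductive in $\mathfrak g$. Penkov and Zuckerman showed that every $\mathfrak k$-type $V$ is the minimal $\mathfrak k$-type of some simple $(\mathfrak g,\mathfrak k)$-module of finite type. We prove that cohomological induction puts all simple $(\mathfrak g,\mathfrak k)$-modules with minimal $\mathfrak k$-type $V$ in bijection with simple modules over a Levi subalgebra $\mathfrak l$ whose minimal $(\mathfrak k\cap\mathfrak l)$-type is, up to a character of $\mathfrak l$, bounded independently of $V$. We also list all pairs for which the construction of Penkov and Zuckerman gives every simple module of finite type. Apart from the pairs with $\mathfrak k=0$, the only indecomposable non-symmetric one is $(so(7),G_2)$.

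## Introduction

A generalized Harish-Chandra module is a $\mathfrak g$-module which decomposes over a reductive subalgebra $\mathfrak k$ into finite dimensional simple modules with finite multiplicities. For a symmetric pair $(\mathfrak g,\mathfrak k)$, Vogan's classification of the simple ones [V] has two steps. Cohomological induction first reduces the problem to a Levi subalgebra and a small minimal $\mathfrak k$-type. The modules with small minimal $\mathfrak k$-type are then found in principal series.

For general pairs only parts of the first step have been available. Penkov and Zuckerman [PZ1] classified the simple modules of finite type whose minimal $\mathfrak k$-type is generic. In [PZ2] they proved that every $\mathfrak k$-type is the unique minimal $\mathfrak k$-type of a simple module of finite type, and asked whether their construction can be exhaustive for a non-symmetric pair. For $\mathfrak k\simeq sl(2)$ the genericity condition was weakened in [PZ3], and the resulting bijection was lifted to an equivalence of categories in [PSZ]. The survey [PZ4] calls the classification for non-generic minimal $\mathfrak k$-types the main open problem of the theory. Later work treats the existence of infinite dimensional modules [PZ5] and cohomological induction under dominance conditions [Ki].

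In this note we carry out the first step for every pair and every $\mathfrak k$-type. Theorem 1 supplements the existence theorem of [PZ2] with a bijection covering all simple modules with a given minimal $\mathfrak k$-type, and Theorem 2 is a canonical version of this bijection. Theorem 3 enlarges the range of the classifications in [PZ1] and [PZ3]. Theorem 4 answers the question of [PZ2]. We do not carry out the second step in general.

The comparison of minimal $\mathfrak k$-types with Lie algebra homology is Vogan's method, which [PZ1] adapted to non-symmetric pairs. The parameter $\lambda$ below is modelled on his, in the nearest point form found in [SV]. The polytope that defines it was suggested by the decompositions of derived categories of quotient stacks in [SB]; see also [BPT]. Our new ingredient is an argument with adjoint derived functors which needs no vanishing theorem below the middle degree, no central character and no finiteness of multiplicities.

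## 1. Conventions and Preliminaries

We work over $\mathbb C$. Fix Cartan subalgebras $\mathfrak t\subset\mathfrak k$ and $\mathfrak h\subset\mathfrak g$ with $\mathfrak t\subset\mathfrak h$, and a Borel subalgebra $\mathfrak b_{\mathfrak k}=\mathfrak t\oplus\mathfrak n_{\mathfrak k}$ of $\mathfrak k$. Let $W_{\mathfrak k}$ be the Weyl group of $\mathfrak k$. Unless stated otherwise, "weight" refers to $\mathfrak t$ and "dominant" to $\mathfrak b_{\mathfrak k}$. Let $\langle\,,\rangle$ be an invariant form on $\mathfrak g$ which is a positive multiple of the Killing form on each simple ideal. It gives a decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak k^\perp$, and it is positive definite on the real span $\mathfrak t^*_{\mathbb R}$ of the weights of $\mathfrak g$.

For a finite dimensional weight module $Y$, we write $\operatorname{supp}Y$ for the set and $\operatorname{ch}Y$ for the multiset of its weights. For a multiset $A$, let $|A|$ be its cardinality and $\rho_A$ its half-sum. Put $\rho_Y=\rho_{\operatorname{ch}Y}$ and $\rho=\rho_{\mathfrak n_{\mathfrak k}}$.

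A *$\mathfrak k$-type* is a simple finite dimensional $\mathfrak k$-module $V(\mu)$. We often identify it with its highest weight $\mu$. Its *Vogan norm* is $\|\operatorname{Re}\mu+2\rho\|$. A *$(\mathfrak g,\mathfrak k)$-module* is a $\mathfrak g$-module which is a direct sum of $\mathfrak k$-types, and it has *finite type* if all multiplicities are finite. Its $\mathfrak k$-types of least Vogan norm are called *minimal*. The weights of a simple $(\mathfrak g,\mathfrak k)$-module lie in one coset of the lattice generated by $\operatorname{supp}\mathfrak g$.

A dominant $\xi\in\mathfrak t^*_{\mathbb R}$ defines a *height* $\operatorname{ht}\eta=\langle\xi,\operatorname{Re}\eta\rangle$ and a *compatible parabolic subalgebra* $\mathfrak q=\mathfrak p_\xi=\mathfrak l\oplus\mathfrak u$. Here $\mathfrak l$ and $\mathfrak u$ are the sums of the weight spaces of $\mathfrak g$ of zero and of positive height. We call $\mathfrak q$ *minimal* if $\mathfrak l$ is the centralizer $\mathfrak m$ of $\mathfrak t$. Set
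$$\mathfrak k_{\mathfrak l}=\mathfrak k\cap\mathfrak l,\quad \mathfrak u_{\mathfrak k}=\mathfrak u\cap\mathfrak k,\quad \mathfrak u_\perp=\mathfrak u\cap\mathfrak k^\perp,\quad s=\dim\mathfrak u_{\mathfrak k},\quad \rho_{\mathfrak l}=\rho-\rho_{\mathfrak u_{\mathfrak k}},\quad \delta^\sharp=\delta+2\rho_{\mathfrak u_{\mathfrak k}}.$$
Let $d>0$ be the least height of a weight of $\mathfrak u$. (For $\mathfrak u=0$ put $d=\infty$; the statements about $\mathfrak q$ are then trivial.)

The $\mathfrak k_{\mathfrak l}$-type $V_{\mathfrak l}(\eta)$ has Vogan norm $\|\operatorname{Re}\eta+2\rho_{\mathfrak l}\|$, so $V(\delta)$ and $V_{\mathfrak l}(\delta^\sharp)$ have the same norm. For a $(\mathfrak g,\mathfrak k)$-module $M$ and an $(\mathfrak l,\mathfrak k_{\mathfrak l})$-module $N$ put
$$M_\delta=\operatorname{Hom}_{\mathfrak k}(V(\delta),M),\qquad N_\delta=\operatorname{Hom}_{\mathfrak k_{\mathfrak l}}(V_{\mathfrak l}(\delta^\sharp),N).$$

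Let $W^1$ be the set of $w\in W_{\mathfrak k}$ with $w\rho$ dominant for $\mathfrak k_{\mathfrak l}$, and write $w\cdot\delta=w(\delta+\rho)-\rho$. Kostant's theorem [Ko] and Poincaré duality give
$$H_{s-i}(\mathfrak u_{\mathfrak k},V(\delta))\simeq\bigoplus_{w\in W^1,\ \ell(w)=i}V_{\mathfrak l}((w\cdot\delta)^\sharp).\tag{1}$$
Moreover,
$$\operatorname{ht}\delta\ge\operatorname{ht}(w\cdot\delta)+d\qquad\text{for }1\neq w\in W^1.\tag{2}$$
Indeed, $\delta-w\cdot\delta$ is a non-empty sum of positive roots of $\mathfrak k$. They cannot all be roots of $\mathfrak k_{\mathfrak l}$, because the real parts of $\delta+\rho$ and $w(\delta+\rho)$ are $\mathfrak k_{\mathfrak l}$-dominant and have equal length.

For a $\mathfrak k$-type $\mu$, let $\Sigma_{\mathfrak q}(\mu)$ be the finite set of $\mathfrak k$-types $\delta$ such that
$$w\cdot\delta=\mu-2\rho_A\quad\text{for some }w\in W^1\text{ and }A\subset\operatorname{ch}\mathfrak u_\perp\text{ with }1\le|A|\le\ell(w)+1.$$

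Let $\operatorname{pro}N$ be the largest $(\mathfrak g,\mathfrak k_{\mathfrak l})$-submodule of $\operatorname{Hom}_{U(\mathfrak q)}(U(\mathfrak g),N)$, where $\mathfrak u$ acts trivially on $N$. Let $\Gamma$ be the functor of $\mathfrak k$-finite vectors on $(\mathfrak g,\mathfrak k_{\mathfrak l})$-modules; see [KV]. We put
$$R^i_{\mathfrak q}N=R^i\Gamma(\operatorname{pro}N),\qquad R_{\mathfrak q}N=R^s_{\mathfrak q}N.$$

For a minimal $\mathfrak p=\mathfrak m\oplus\mathfrak n$ and a simple finite dimensional $\mathfrak m$-module $E$, the *fundamental series* module is $F^s(\mathfrak p,E)=R_{\mathfrak p}(E\otimes\Lambda^{\dim\mathfrak n}\mathfrak n)$. It has central character $\nu+\tilde\rho$, where $\nu$ is the highest $\mathfrak h$-weight of $E$ and $\tilde\rho$ is the half-sum of the roots of a Borel subalgebra between $\mathfrak h$ and $\mathfrak p$ [PZ4, Section 2].

Suppose that $\mathfrak p\subset\mathfrak p_{\operatorname{Re}\mu+2\rho}$ and that $\mathfrak t$ acts on $E$ by $\mu-2\rho_{\mathfrak n\cap\mathfrak k^\perp}$. By [PZ2, Theorem 2], $F^s(\mathfrak p,E)$ then has finite type and $V(\mu)$ is its unique minimal $\mathfrak k$-type. We call its simple subquotients containing $V(\mu)$ *fundamental*. These are exactly the modules constructed in [PZ2].

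## 2. Main Results

In the first three theorems, $M(N)$ denotes the simple subquotient of $R_{\mathfrak q}N$ which contains the $\mathfrak k$-types under discussion. Its existence and uniqueness are part of the assertion.

**Theorem 1.** *There is a constant $C$, depending only on $\dim\mathfrak n_{\mathfrak k}$ and on the set $\operatorname{supp}\mathfrak g$, such that every $\mathfrak k$-type $V=V(\mu)$ admits a compatible parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$ with the following properties.*

*a) The orthogonal projection of $\operatorname{Re}\mu+2\rho$ to the span of $\operatorname{supp}\mathfrak l$ has length at most $C$.*

*b) The map $N\mapsto M(N)$ is a bijection from the isomorphism classes of simple $(\mathfrak l,\mathfrak k_{\mathfrak l})$-modules with minimal $\mathfrak k_{\mathfrak l}$-type $V_{\mathfrak l}(\mu^\sharp)$ onto those of simple $(\mathfrak g,\mathfrak k)$-modules with minimal $\mathfrak k$-type $V$.*

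*c) This bijection preserves the multiplicity of the given minimal type. It also preserves, in both directions, the uniqueness of the minimal type and the property of having finite type.*

The complementary projection in a) extends to a character of $\mathfrak l$. After a twist by its negative, the minimal type of $N$ has Vogan norm at most $C$. In these terms, the main theorem of [PZ2] says that the sets in b) contain a module of finite type with a unique minimal type.

There is a canonical choice of $\mathfrak q$ if $\mathfrak k$-types are measured differently. Consider the Minkowski sums of segments
$$\Pi=\sum_{\beta\in\operatorname{ch}\mathfrak k^\perp}[0,\beta/2],\qquad\Pi_{\mathfrak l}=\sum_{\beta\in\operatorname{ch}(\mathfrak l\cap\mathfrak k^\perp)}[0,\beta/2].$$
For a $\mathfrak k$-type $\delta$ put $\lambda(\delta)=\operatorname{Re}\delta+\rho-z$, where $z$ is the point of $\Pi$ nearest to $\operatorname{Re}\delta+\rho$.

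**Theorem 2.** *a) Let $M$ be a simple $(\mathfrak g,\mathfrak k)$-module. All $\mathfrak k$-types $\delta$ of $M$ which minimize $\|\lambda(\delta)\|$ have the same $\lambda(\delta)$. This weight $\lambda(M)$ is dominant.*

*b) Let $\lambda\in\mathfrak t^*_{\mathbb R}$ be dominant and $\mathfrak q=\mathfrak p_\lambda$. Consider the simple $(\mathfrak l,\mathfrak k_{\mathfrak l})$-modules $N$ which contain some $V_{\mathfrak l}(\delta^\sharp)$ with $\delta$ integral for $\mathfrak k$ and*
$$\operatorname{Re}\delta^\sharp+\rho_{\mathfrak l}\in\lambda+\rho_{\mathfrak u}+\Pi_{\mathfrak l}.\tag{3}$$
*Then $N\mapsto M(N)$ is a bijection from their isomorphism classes onto those of simple $(\mathfrak g,\mathfrak k)$-modules $M$ with $\lambda(M)=\lambda$. We have $M(N)_\delta\simeq N_\delta$ whenever $\lambda(\delta)=\lambda$, and $M(N)$ has finite type if and only if $N$ does.*

When the reduction reaches $\mathfrak m$, the classification is complete.

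**Theorem 3.** *Let $V=V(\mu)$ be a $\mathfrak k$-type and let $\mathfrak p=\mathfrak m\oplus\mathfrak n\subset\mathfrak p_{\operatorname{Re}\mu+2\rho}$ be minimal. Assume that every $\mathfrak k$-type in $\Sigma_{\mathfrak p}(\mu)$ has smaller Vogan norm than $V$. Then $N\mapsto M(N)$ is a bijection from the isomorphism classes of simple $\mathfrak m$-modules of $\mathfrak t$-weight $\mu+2\rho$ onto those of simple $(\mathfrak g,\mathfrak k)$-modules with minimal $\mathfrak k$-type $V$. Moreover, $V$ is the unique minimal $\mathfrak k$-type of $M(N)$ and has multiplicity $\dim N$, and $M(N)$ has finite type if and only if $\dim N<\infty$.*

*The assumption holds in each of the following cases:*

*a) $\langle\operatorname{Re}\mu+2\rho-\rho_B,\rho_B\rangle>0$ for all $B\subset\operatorname{ch}\mathfrak n$ with $1\le|B|\le2\dim\mathfrak n_{\mathfrak k}+1$;*

*b) $\mathfrak k\simeq sl(2)$ and $\mu>\frac12(\beta_1+\beta_2)-1$, where weights are identified with integers and $\beta_1,\beta_2$ are the two largest members of $\operatorname{ch}(\mathfrak n\cap\mathfrak k^\perp)$, a missing member being $0$.*

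**Theorem 4.** *The following conditions are equivalent.*

*(i) Every simple $(\mathfrak g,\mathfrak k)$-module of finite type is fundamental.*

*(ii) Every simple finite dimensional $\mathfrak g$-module with a non-zero $\mathfrak k$-invariant vector is fundamental.*

*(iii) The pair $(\mathfrak g,\mathfrak k)$ is a direct sum of pairs from the following list, in which $\mathfrak s$ is simple:*
$$(\mathfrak s,0),\ \ (\mathfrak s,\mathfrak s),\ \ (\mathfrak s\oplus\mathfrak s,\operatorname{diag}\mathfrak s),\ \ (sl(2n),sp(2n)),\ \ (so(2n),so(2n-1)),\ \ (E_6,F_4),\ \ (so(7),G_2).$$

*If (iii) holds and no summand $(\mathfrak s,0)$ occurs, then every simple $(\mathfrak g,\mathfrak k)$-module has finite type.*

All four theorems come from one construction. Fix a dominant $\xi$, put $\mathfrak q=\mathfrak p_\xi$, and let $c\in\mathbb R$. Choose a set $\Theta$ of $\mathfrak k$-types of height $c$ and a set $\Sigma$ of $\mathfrak k$-types of height less than $c$ such that
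$$\Sigma_{\mathfrak q}(\mu)\subset\Sigma\quad\text{for all }\mu\in\Theta.$$

Let $\mathcal C$ be the category of $(\mathfrak g,\mathfrak k)$-modules with no $\mathfrak k$-type in $\Sigma$. Let $\mathcal D$ be the category of $(\mathfrak l,\mathfrak k_{\mathfrak l})$-modules all of whose weights have height $c+2\operatorname{ht}\rho_{\mathfrak u_{\mathfrak k}}$. Since $\xi$ corresponds to a central element of $\mathfrak l$, the category $\mathcal D$ is a direct summand of the category of all $(\mathfrak l,\mathfrak k_{\mathfrak l})$-modules. A module $X$ of either kind *meets* $\Theta$ if $X_\mu\ne0$ for some $\mu\in\Theta$.

For $\mu\in\Theta$ put $Q(\mu)=U(\mathfrak l)\otimes_{U(\mathfrak k_{\mathfrak l})}V_{\mathfrak l}(\mu^\sharp)$, and let $P(\mu)$ be the largest quotient of $U(\mathfrak g)\otimes_{U(\mathfrak k)}V(\mu)$ lying in $\mathcal C$. These Noetherian modules represent the exact functor $X\mapsto X_\mu$ on $\mathcal D$ and on $\mathcal C$ respectively.

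**Theorem 5.** *a) If $N\in\mathcal D$ is simple and meets $\Theta$, then $R_{\mathfrak q}N$ has a unique simple subquotient $M(N)$ meeting $\Theta$. The map $N\mapsto M(N)$ is a bijection between the isomorphism classes of simple modules meeting $\Theta$ in $\mathcal D$ and in $\mathcal C$. Its inverse sends $M$ to the unique simple subquotient of $H_s(\mathfrak u,M)$ meeting $\Theta$.*

*b) We have $M(N)_\mu\simeq N_\mu$ for $\mu\in\Theta$. Every $\mathfrak k$-type of $M(N)$ has height $c$ or at least $c+d$. The module $M(N)$ has finite type if and only if $N$ does.*

*c) For $\mu\in\Theta$, the algebras $\operatorname{End}_{\mathfrak g}P(\mu)$ and $\operatorname{End}_{\mathfrak l}Q(\mu)$ are isomorphic.*

We first deduce Theorems 1–3 from Theorem 5.

*Proof of Theorem 1.* Put $x=\operatorname{Re}\mu+2\rho$ and $D=(2\dim\mathfrak n_{\mathfrak k}+2)\max_{\beta\in\operatorname{supp}\mathfrak g}\|\beta\|$. For a subspace $L\subset\mathfrak t^*_{\mathbb R}$ spanned by weights of $\mathfrak g$, write $x=x'+\xi$ with $x'\in L$ and $\xi\perp L$. We want
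$$2|\langle\xi,\beta\rangle|>(\|x'\|+D)^2\quad\text{for all }\beta\in\operatorname{supp}\mathfrak g\setminus L.\tag{4}$$
Start with $L=0$ and, as long as some $\beta$ violates (4), replace $L$ by $L+\mathbb R\beta$. Each step increases $\|x'\|$ by at most $(\|x'\|+D)^2/(2d_0)$, where $d_0$ is the least non-zero distance from a weight of $\mathfrak g$ to a subspace spanned by such weights. After at most $\dim\mathfrak t$ steps (4) holds, and $\|x'\|\le C$ for a constant $C$ of the required kind.

Since $\|\beta\|\le D/2$, inequality (4) implies
$$\operatorname{sign}\langle\xi+v,\beta\rangle=\operatorname{sign}\langle\xi,\beta\rangle\quad\text{if }\|v\|\le\|x'\|+D\text{ and }\beta\in\operatorname{supp}\mathfrak g\setminus L.\tag{5}$$
Taking $v=x'$ shows that $\xi$ is dominant. Let $\mathfrak q=\mathfrak p_\xi$. Then $\operatorname{supp}\mathfrak l$ spans $L$, which gives a).

Put $c=\operatorname{ht}\mu$. Let $\Theta$ consist of the $\mathfrak k$-types of height $c$ and norm at most $\|x\|$, and let $\Sigma$ consist of all $\mathfrak k$-types of height less than $c$ and norm less than $\|x\|$. Any weight $\nu$ of height $c$ with $\|\operatorname{Re}\nu+2\rho\|\le\|x\|$ satisfies
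$$\operatorname{Re}\nu+2\rho=\xi+y,\qquad y\perp\xi,\qquad\|y\|\le\|x'\|.$$
Let $\nu\in\Theta$ and $\delta\in\Sigma_{\mathfrak q}(\nu)$, with $w\cdot\delta=\nu-2\rho_A$. Both $2\rho_A$ and $\rho+2\rho_A$ have length at most $D$. By (5), the $\mathfrak k_{\mathfrak l}$-dominant weight $\operatorname{Re}w(\delta+\rho)=\xi+y-\rho-2\rho_A$ is dominant. Hence $w=1$ and $\operatorname{ht}\delta<c$. By (4),
$$\|\operatorname{Re}\delta+2\rho\|^2\le\|\xi+y\|^2-2d+2\|x'\|D+D^2<\|x\|^2.$$
Thus $\delta\in\Sigma$, and Theorem 5 applies.

A simple module with minimal $\mathfrak k$-type $V$ lies in $\mathcal C$, so it equals $M(N)$ for a unique $N$, and $N_\mu\neq0$. It remains to compare the types of norm at most $\|x\|$ in $N$ and in $M(N)$, for any simple $N$ with $N_\mu\ne0$.

A $\mathfrak k$-type $\delta$ of height at least $c+d$ satisfies
$$\|\operatorname{Re}\delta+2\rho\|^2\ge2\langle\xi,\operatorname{Re}\delta+2\rho\rangle-\|\xi\|^2\ge\|\xi\|^2+2d>\|x\|^2.$$
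So every $\mathfrak k$-type of $M(N)$ of norm at most $\|x\|$ lies in $\Theta$. Conversely, let $V_{\mathfrak l}(\nu^\sharp)$ occur in $N$ and have norm at most $\|x\|$. Then $\nu$ is $\mathfrak k$-integral of height $c$, and by (5) $\operatorname{Re}\nu+\rho$ is regular dominant. Hence $\nu\in\Theta$. By Theorem 5 b), the types of norm at most $\|x\|$ in the two modules correspond, with equal norms and multiplicities. This proves b) and c). ∎

*Proof of Theorem 2.* The polytope $\Pi$ is $W_{\mathfrak k}$-stable. A point $z\in\Pi$ is nearest to $\lambda+z$ if and only if it maximizes $\langle\lambda,\cdot\rangle$ on $\Pi$. For such a $z$ and a root $\alpha$ of $\mathfrak k$, comparison with $s_\alpha z$ gives $\langle\lambda,\alpha\rangle\langle z,\alpha\rangle\ge0$. Thus $\langle\lambda+z,\alpha\rangle$ has the sign of $\langle\lambda,\alpha\rangle$ whenever the latter is non-zero. In particular, every $\lambda(\delta)$ is dominant.

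Fix a dominant $\lambda$ and take $\xi=\lambda$. The maximum of the height on $\Pi$ is attained exactly on the face $\rho_{\mathfrak u_\perp}+\Pi_{\mathfrak l}$. Hence $\lambda(\delta)=\lambda$ if and only if $\operatorname{Re}\delta+\rho\in\lambda+\rho_{\mathfrak u_\perp}+\Pi_{\mathfrak l}$, which is (3). By the remark on signs, any $\mathfrak k$-integral and $\mathfrak k_{\mathfrak l}$-dominant $\delta$ satisfying (3) is dominant.

Put
$$c=\langle\lambda,\lambda+\rho_{\mathfrak u_\perp}-\rho\rangle,\qquad\Theta=\{\delta:\lambda(\delta)=\lambda\},\qquad\Sigma=\{\delta:\|\lambda(\delta)\|<\|\lambda\|\}.$$
The members of $\Theta$ have height $c$. For any $\delta$ we have $\operatorname{ht}\delta\le\langle\lambda,\lambda(\delta)+\rho_{\mathfrak u_\perp}-\rho\rangle$. By the Cauchy–Schwarz inequality,
$$\operatorname{ht}\delta\ge c\quad\Longrightarrow\quad\|\lambda(\delta)\|>\|\lambda\|\ \text{ or }\ \lambda(\delta)=\lambda.\tag{6}$$
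So the members of $\Sigma$ have height less than $c$.

Let $\mu\in\Theta$, write $\operatorname{Re}\mu+\rho=\lambda+z$, and suppose that $w\cdot\delta=\mu-2\rho_A$ with $\emptyset\neq A\subset\operatorname{ch}\mathfrak u_\perp$. The point $z-2\rho_A$ arises from $z$ by replacing the summands $\beta/2$, $\beta\in A$, by $-\beta/2$. It lies in $\Pi$, since $\operatorname{ch}\mathfrak k^\perp$ is symmetric. It does not have maximal height, so it is not the point of $\Pi$ nearest to $\operatorname{Re}w(\delta+\rho)=\lambda+z-2\rho_A$. Therefore $\|\lambda(\delta)\|<\|\lambda\|$, and Theorem 5 applies.

On the $\mathfrak k$-types of a simple module $M$, the function $\|\lambda(\delta)\|$ attains its minimum, say at $\mu$. With $\lambda=\lambda(\mu)$, the module $M$ lies in $\mathcal C$ and meets $\Theta$. Now Theorem 5 and (6) give both a) and b). ∎

*Proof of Theorem 3.* Put $x=\operatorname{Re}\mu+2\rho$ and write $\mathfrak p=\mathfrak p_\eta$. For small $\epsilon>0$, the weight $\xi=x+\epsilon\eta$ is dominant and $\mathfrak p_\xi=\mathfrak p$. Each $\delta$ in the finite set $\Sigma_{\mathfrak p}(\mu)$ has $\langle x,\operatorname{Re}\delta+2\rho\rangle<\|x\|^2$, so $\operatorname{ht}\delta<\operatorname{ht}\mu$ for small $\epsilon$. Apply Theorem 5 with $\Theta=\{\mu\}$ and $\Sigma=\Sigma_{\mathfrak p}(\mu)$.

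Any simple module with minimal $\mathfrak k$-type $V$ lies in $\mathcal C$. Conversely, let $\delta\ne\mu$ be a $\mathfrak k$-type of $M(N)$. Then $\delta-\mu$ is real, and letting $\epsilon\to0$ in Theorem 5 b) gives $\langle x,\delta-\mu\rangle\ge0$. Hence $\|x+\delta-\mu\|>\|x\|$. This proves the main assertion.

Suppose that $w\cdot\delta=\mu-2\rho_A$ with $1\le|A|\le\ell(w)+1$. Since $\rho-w\rho$ is a sum of $\ell(w)$ distinct positive roots, we have $w(\operatorname{Re}\delta+2\rho)=x-2\rho_B$ for some $B\subset\operatorname{ch}\mathfrak n$ with $|B|=|A|+\ell(w)$. Case a) now follows, as in [PZ1], from
$$\|x-2\rho_B\|^2=\|x\|^2-4\langle x-\rho_B,\rho_B\rangle.$$
In case b), either $w=1$ and $\delta<\mu$, or $\delta=2\rho_A-\mu-2\le\beta_1+\beta_2-\mu-2<\mu$. ∎

Theorem 5 follows from two propositions and three lemmas. The propositions adapt the estimates of [V, Chapters 5 and 6] and [PZ1] to our setting.

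**Proposition 1.** *Let $N\in\mathcal D$. Then $R^i_{\mathfrak q}N=0$ for $i>s$, and every $\mathfrak k$-type of $R^i_{\mathfrak q}N$ has height $c$ or at least $c+d$. If $\operatorname{ht}\delta=c$, then $(R^i_{\mathfrak q}N)_\delta=0$ for $i\ne s$, and $(R_{\mathfrak q}N)_\delta\simeq N_\delta$ naturally in $N$. If $N$ has finite type, so does $R^i_{\mathfrak q}N$.*

*Proof.* Put $X=\operatorname{pro}N$. Injective $(\mathfrak g,\mathfrak k_{\mathfrak l})$-modules are injective as $(\mathfrak k,\mathfrak k_{\mathfrak l})$-modules, so
$$(R^i_{\mathfrak q}N)_\delta=\operatorname{Ext}^i_{\mathfrak k,\mathfrak k_{\mathfrak l}}(V(\delta),X).$$
Let $X_m\subset X$ be the $\mathfrak k$-submodule of functions vanishing on $U(\mathfrak q)U_{m-1}(\mathfrak g)U(\mathfrak k)$, with $X_0=X$. By the Poincaré–Birkhoff–Witt theorem, $X_m/X_{m+1}$ is produced from the $(\mathfrak q\cap\mathfrak k)$-module $S^m(\mathfrak u_\perp)\otimes N$. The heights of the weights of $X_m$ exceed that of $N$ by at least $md$. Hence the complex $\operatorname{Hom}_{\mathfrak k_{\mathfrak l}}(\Lambda^\cdot(\mathfrak k/\mathfrak k_{\mathfrak l})\otimes V(\delta),X_m)$, which computes Ext, vanishes for large $m$.

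Filter $S^m(\mathfrak u_\perp)$ by height and apply Shapiro's lemma. We find that $(R^i_{\mathfrak q}N)_\delta$ has a finite filtration by subquotients of the spaces
$$\operatorname{Hom}_{\mathfrak k_{\mathfrak l}}\big(H_i(\mathfrak u_{\mathfrak k},V(\delta)),\,S^m(\mathfrak u_\perp)\otimes N\big).$$
This gives the vanishing for $i>s$ and the assertion on finite type.

By (1), such a space is non-zero only if $\operatorname{ht}(w\cdot\delta)-c$ is a sum of $m$ heights of weights of $\mathfrak u_\perp$, for some $w\in W^1$ of length $s-i$. By (2), either $\operatorname{ht}\delta\ge c+d$, or else $\operatorname{ht}\delta=c$, $m=0$ and $w=1$. For $\operatorname{ht}\delta=c$, the projection $X\to X/X_1$ therefore induces the required natural isomorphism. ∎

**Proposition 2.** *Let $M\in\mathcal C$ and $\mu\in\Theta$. Then $H_n(\mathfrak u,M)_\mu=0$ for $n<s$, and $H_s(\mathfrak u,M)_\mu\simeq M_\mu$ naturally in $M$. If $M$ has finite type, so does $H_n(\mathfrak u,M)$.*

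*Proof.* Filter the complex $\Lambda^\cdot(\mathfrak u)\otimes M$ by the number of factors outside $\mathfrak u_{\mathfrak k}$. The resulting Hochschild–Serre spectral sequence is $\mathfrak k_{\mathfrak l}$-equivariant, with
$$E^1_{j,i}=H_i(\mathfrak u_{\mathfrak k},\Lambda^j(\mathfrak u/\mathfrak u_{\mathfrak k})\otimes M).$$
Filtering $\Lambda^j(\mathfrak u/\mathfrak u_{\mathfrak k})$ by height, we see that multiplicities in $E^1_{j,i}$ are bounded by those in $\Lambda^j(\mathfrak u_\perp)\otimes H_i(\mathfrak u_{\mathfrak k},M)$. By (1), a $\mathfrak k$-type $\delta$ of $M$ contributes to a given $V_{\mathfrak l}(\nu^\sharp)$ only if
$$\nu=w\cdot\delta+2\rho_A,\qquad|A|=j,\qquad\ell(w)=s-i.$$
Only finitely many $\delta$ qualify, which proves the last assertion.

Take $\nu=\mu$. The total degree is $s+|A|-\ell(w)$. If it is at most $s+1$ and $j>0$, then $\delta\in\Sigma_{\mathfrak q}(\mu)$, so $\delta$ does not occur in $M$. If $j=0$, then $w=1$ and $\delta=\mu$. Thus the only contribution in total degrees at most $s+1$ is $(E^1_{0,s})_\mu=M_\mu$. ∎

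Write $R=R_{\mathfrak q}$, and let $JM$ be the component of $H_s(\mathfrak u,M)$ in $\mathcal D$. We pass to the bounded derived categories of $\mathcal D$ and of all $(\mathfrak g,\mathfrak k)$-modules. Let $\mathbf R$ be the right derived functor of $\Gamma\circ\operatorname{pro}$, shifted by $[s]$. Let $\mathbf J$ be the $\mathcal D$-component of the left derived functor of $\mathfrak u$-coinvariants on $(\mathfrak q,\mathfrak k_{\mathfrak l})$-modules, shifted by $[-s]$. On modules, $H^i\mathbf RN=R^{s+i}_{\mathfrak q}N$, and $H^i\mathbf JM$ is the $\mathcal D$-component of $H_{s-i}(\mathfrak u,M)$.

Call a homomorphism *$\Theta$-bijective* if it becomes bijective under $X\mapsto X_\mu$ for every $\mu\in\Theta$.

**Lemma 1.** *a) $\mathbf J$ is left adjoint to $\mathbf R$.*

*b) For $Y\in D^b(\mathcal D)$, the cohomology of $\mathbf RY$ lies in $\mathcal C$, and the natural maps $H^0\mathbf RY\leftarrow H^0\mathbf R\tau_{\le0}Y\to RH^0Y$ are $\Theta$-bijective.*

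*c) Let $X$ be a bounded complex with cohomology in $\mathcal C$. If $H^iX=0$ for $i\ge0$, then $(H^i\mathbf JX)_\mu=0$ for $i\ge0$ and $\mu\in\Theta$. If $H^iX=0$ for $i>0$, then $H^0\mathbf JX\to JH^0X$ is $\Theta$-bijective.*

*Proof.* The functor $\Gamma$ is right adjoint to the exact forgetful functor. The exact functor $\operatorname{pro}$ is right adjoint to restriction to $\mathfrak q$. Taking $\mathfrak u$-coinvariants is left adjoint to the exact functor of inflation from $\mathfrak l$ to $\mathfrak q$. These three adjunctions pass to derived functors, and their composite gives a).

By Proposition 1, a module $N\in\mathcal D$ has $H^i\mathbf RN\in\mathcal C$ for all $i$, and $(H^i\mathbf RN)_\mu=0$ for $i\ne0$. By Proposition 2, a module $M\in\mathcal C$ has $(H^i\mathbf JM)_\mu=0$ for $i>0$. Parts b) and c) follow from the truncation triangles. ∎

**Lemma 2.** *For $N\in\mathcal D$, the counit $\varepsilon:\mathbf J\mathbf RN\to N$ is $\Theta$-bijective on $H^0$.*

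*Proof.* Fix $\mu\in\Theta$. By Lemma 1 b) and Proposition 1, $(H^0\mathbf RY)_\mu\simeq(H^0Y)_\mu$ naturally in $Y$. By the triangle identity, $\mathbf R\varepsilon$ has a right inverse. Hence $(H^0\varepsilon)_\mu$ is surjective.

The complex $\mathbf RN$ has no cohomology in positive degrees. So Lemma 1 c) and the two propositions give natural isomorphisms
$$(H^0\mathbf J\mathbf RN)_\mu\simeq(JRN)_\mu\simeq N_\mu.$$
Thus $(H^0\varepsilon)_\mu$ is a natural surjective endomorphism of the functor $\operatorname{Hom}_{\mathfrak l}(Q(\mu),\cdot)$. By Yoneda's lemma it has the form $f\mapsto fe$ with $e\in\operatorname{End}Q(\mu)$. Taking $N=Q(\mu)$, we find $f$ with $fe=1$. A surjective endomorphism of a Noetherian module is invertible, so $f$ and $e$ are invertible. ∎

**Lemma 3.** *For $M\in\mathcal C$, the unit $\eta:M\to\mathbf R\mathbf JM$ is $\Theta$-bijective on $H^0$.*

*Proof.* Fix $\mu\in\Theta$, and put $X=\mathbf R\mathbf JM$ and $M'=\ker H^0\eta$. The composite $M'\to M\to X$ factors through $\tau_{<0}X$. By Lemma 1 c), the composite
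$$(JM')_\mu\to(JM)_\mu\to(H^0\mathbf JX)_\mu$$
is therefore zero. The first arrow is the inclusion $M'_\mu\to M_\mu$, by Proposition 2. The second is injective, because $\mathbf J\eta$ has a left inverse. Hence $M'_\mu=0$.

By Lemma 1 b) and the two propositions, $(H^0X)_\mu\simeq M_\mu$ naturally in $M$. So $(H^0\eta)_\mu$ is a natural injective endomorphism $f\mapsto fe$ of the functor $\operatorname{Hom}_{\mathfrak g}(P(\mu),\cdot)$ on $\mathcal C$. Taking for $f$ the projection onto $\operatorname{coker}e$ shows that $e$ is surjective. As $P(\mu)$ is Noetherian, $e$ is invertible. ∎

*Proof of Theorem 5.* Let $\bar{\mathcal C}$ and $\bar{\mathcal D}$ be the quotients of $\mathcal C$ and $\mathcal D$ by the Serre subcategories of modules not meeting $\Theta$. The natural isomorphisms $(RN)_\mu\simeq N_\mu$ and $(JM)_\mu\simeq M_\mu$ show that $R$ and $J$ induce exact functors between these quotients. By Lemmas 1–3, all arrows in
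$$N\leftarrow H^0\mathbf J\mathbf RN\to JRN,\qquad M\to H^0\mathbf R\mathbf JM\leftarrow H^0\mathbf R\tau_{\le0}\mathbf JM\to RJM$$
are $\Theta$-bijective. Hence the induced functors are mutually inverse equivalences.

Every module meeting $\Theta$ has a simple subquotient meeting $\Theta$: take a simple quotient of the submodule generated by one copy of a relevant type. If the module is simple in the quotient category, it is isomorphic there to every such subquotient. Furthermore, simple modules meeting $\Theta$ remain simple in the quotient, and non-isomorphic ones remain non-isomorphic. This proves a) and the isomorphism $M(N)_\mu\simeq N_\mu$. The rest of b) follows from Propositions 1 and 2, since $M(N)$ is a subquotient of $RN$ and $N$ is a subquotient of $H_s(\mathfrak u,M(N))$.

By Yoneda's lemma, the algebras in c) are opposite to the endomorphism algebras of the functors $X\mapsto X_\mu$ on $\mathcal C$ and $\mathcal D$. These functors descend to $\bar{\mathcal C}$ and $\bar{\mathcal D}$ with the same endomorphisms, and they correspond under the equivalence. This proves c). ∎

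For Theorem 4 we need two published results. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $K\subset G$ be the connected subgroup with Lie algebra $\mathfrak k$. The *rank* $r$ of $G/K$ is the dimension of the span of the highest weights of the simple $G$-modules with non-zero $K$-invariants. These weights form a monoid. The *complexity* $\kappa$ of $G/K$ is the least codimension of an orbit of a Borel subgroup of $G$.

* Panyushev [Pa]: the stabilizer $S$ in $K$ of a general point of $\mathfrak k^\perp$ is reductive, $r=\operatorname{rk}G-\operatorname{rk}S$, and $2\kappa+r$ is the codimension of a general $K$-orbit in $\mathfrak k^\perp$.
* Ressayre [R, Theorem A and Propositions 3.2, 4.2]: we have $\kappa=0$ and $r=\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$ if and only if $(\mathfrak g,\mathfrak k)$ is a direct sum of pairs from the list in (iii) other than $(\mathfrak s,0)$.

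**Lemma 4.** *Suppose that $r\le\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$, and put $\mathfrak a=\mathfrak m\cap\mathfrak k^\perp$. Then $\operatorname{rk}S=\operatorname{rk}\mathfrak k$, the set $K\cdot\mathfrak a$ is dense in $\mathfrak k^\perp$, and there is $a\in\mathfrak a$ with $(\mathfrak k^\perp)^\beta=[\mathfrak k^\beta,a]$ for all weights $\beta\ne0$. Moreover, $[\mathfrak m,\mathfrak m]$ is an ideal of $\mathfrak g$ orthogonal to $\mathfrak k$.*

*Proof.* By Panyushev's formula, $S$ contains a maximal torus of $K$. So the map $K\times\mathfrak a\to\mathfrak k^\perp$ is dominant, and its differential is surjective at some point $(1,a)$. Taking weight spaces in $\mathfrak k^\perp=[\mathfrak k,a]+\mathfrak a$ gives the assertion about $a$. In particular, $\dim\mathfrak g^\beta\le2$ for $\beta\ne0$.

The semisimple algebra $[\mathfrak m,\mathfrak m]$ is orthogonal to $\mathfrak t$, so it lies in $\mathfrak a$ and maps $\mathfrak k^\beta$ into $(\mathfrak k^\perp)^\beta$. If it acted non-trivially on $\mathfrak g^\beta$, these two spaces would be complementary lines and its image would be all of $sl(\mathfrak g^\beta)$. This is impossible. So $[\mathfrak m,\mathfrak m]$ centralizes every $\mathfrak g^\beta$ with $\beta\ne0$, and it is an ideal of $\mathfrak g$. ∎

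*Proof of Theorem 4.* Clearly (i) implies (ii).

Assume (ii). If a simple finite dimensional $\mathfrak g$-module has a non-zero $\mathfrak k$-invariant vector, then its minimal $\mathfrak k$-type is trivial. So it is a subquotient of some $F^s(\mathfrak p,E)$ with $\mu=0$. There are finitely many choices of $\mathfrak p$, and each fixes the $\mathfrak t$-weight of $E$. Comparing central characters, we see that the highest weights of all such modules lie in finitely many affine subspaces of $\mathfrak h^*$ of dimension $\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$. A monoid is Zariski dense in its span, so $r\le\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$.

By Lemma 4 we may split off the summand $([\mathfrak m,\mathfrak m],0)$. This does not change $S$. For the remaining pair, $\mathfrak m$ is a Cartan subalgebra and $r=\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k=\dim\mathfrak a$. Since $K\cdot\mathfrak a$ is dense, $2\kappa+r\le\dim\mathfrak a$. Thus $\kappa=0$, and Ressayre's theorem gives (iii).

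Assume (iii). Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$, where $(\mathfrak g_0,0)$ collects the summands $(\mathfrak s,0)$. The algebra $\mathfrak g_0$ preserves $\mathfrak k$-isotypic components. Hence a simple module of finite type has the form $E_0\boxtimes M_1$ with $\dim E_0<\infty$. Also $F^s(\mathfrak g_0\oplus\mathfrak p_1,E_0\boxtimes E_1)=E_0\boxtimes F^s(\mathfrak p_1,E_1)$. It therefore suffices to take $\mathfrak g_0=0$ and to show that *every* simple $(\mathfrak g,\mathfrak k)$-module $M$ is fundamental.

By Ressayre's theorem, Lemma 4 applies. No non-zero ideal of $\mathfrak g$ is orthogonal to $\mathfrak k$, so $\mathfrak m=\mathfrak h$. The non-zero weights of $\mathfrak k^\perp$ have multiplicity one and form a $W_{\mathfrak k}$-stable set $\Phi$ of roots of $\mathfrak k$. All regular dominant weights thus define the same Borel subalgebra $\mathfrak b$ of $\mathfrak g$.

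Let $\rho'$ be the half-sum of the positive roots in $\Phi$. For a simple root $\alpha$, the number $\langle\rho',\alpha^\vee\rangle$ is $1$ if $\alpha\in\Phi$ and $0$ otherwise. Choose a $\mathfrak k$-type $\mu$ of $M$ with $\lambda(\mu)=\lambda(M)=:\lambda$. The weight $\mu+\rho-\rho'$ is dominant, and $\rho'$ maximizes every dominant linear function on $\Pi$. Hence $\lambda=\mu+\rho-\rho'$. Every simple root orthogonal to $\lambda$ is then orthogonal to $\mu$. So, for $\mathfrak q=\mathfrak p_\lambda$, the module $V_{\mathfrak l}(\mu^\sharp)$ is one-dimensional.

Apply Theorem 5 with $\Theta=\{\mu\}$ and with $\Sigma$ as in the proof of Theorem 2. Put $\mathcal A=(\operatorname{End}P(\mu))^{\rm op}$. Since $P(\mu)$ is projective in $\mathcal C$, a simple $M'\in\mathcal C$ with $M'_\mu\ne0$ is determined by the simple $\mathcal A$-module $M'_\mu$.

By Theorem 5 c), $\mathcal A\simeq(\operatorname{End}Q(\mu))^{\rm op}$. So $\mathcal A$ has a filtration whose associated graded algebra is the finitely generated domain $S^\cdot(\mathfrak l\cap\mathfrak k^\perp)^{\mathfrak k_{\mathfrak l}}$. By Lemma 4, $\mathfrak l\cap\mathfrak k^\perp=[\mathfrak k_{\mathfrak l},a]+\mathfrak a$. Hence invariants are determined by their restrictions to $\mathfrak a$, and this domain has dimension at most $\dim\mathfrak a$.

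Consider the $\mathfrak h$-module $T=U(\mathfrak h)\otimes_{U(\mathfrak t)}\mathbb C_{\mu+2\rho}\simeq S^\cdot(\mathfrak a)$ and its one-dimensional quotients $T^\nu$, $\nu\in\mathfrak a^*$. Apply Proposition 1 to $\mathfrak b=\mathfrak p_\xi$, and let the regular dominant weight $\xi$ tend to $\lambda$. All $\mathfrak k$-types $\delta$ of $R_{\mathfrak b}T$ and $R_{\mathfrak b}T^\nu$ then satisfy $\langle\lambda,\delta\rangle\ge\langle\lambda,\mu\rangle$, so these modules lie in $\mathcal C$. Moreover, $(R_{\mathfrak b}T)_\mu\simeq T$ naturally.

The action of $\mathcal A$ on this space commutes with $\operatorname{End}_{\mathfrak h}T=S^\cdot(\mathfrak a)$. It is therefore given by a homomorphism $\varphi:\mathcal A\to S^\cdot(\mathfrak a)$, and $\mathcal A$ acts on $(R_{\mathfrak b}T^\nu)_\mu$ by $\nu\circ\varphi$.

The center of $U(\mathfrak g)$ maps to $\mathcal A$. By the formula for the central character of the fundamental series, its composite with $\varphi$ is the Harish-Chandra homomorphism restricted to a translate of $\mathfrak a^*$. Thus $S^\cdot(\mathfrak a)$ is finite over $\varphi(\mathcal A)$. A proper quotient of $\mathcal A$ has Gelfand–Kirillov dimension less than $\dim\mathfrak a$, because $\operatorname{gr}\mathcal A$ is a domain. So $\varphi$ is injective, and $\mathcal A$ is commutative.

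By the lying-over theorem, $\mathcal A$ acts on $M_\mu$ by $\nu\circ\varphi$ for some $\nu$. Hence $M$ is the simple subquotient of $R_{\mathfrak b}T^\nu$ which contains $V(\mu)$. This module is fundamental, and in particular it has finite type. ∎

## 3. Discussion

The genericity condition of [PZ1] requires the inequality in Theorem 3 a) for submultisets of every size, together with a further dominance condition. The difference is substantial when $\mathfrak g$ is large. For the standard inclusion of a fixed $sl(n)$ in $sl(m)$, the Vogan norms of generic $\mathfrak k$-types grow at least linearly in $m$. By contrast, condition a) and the constant $C$ of Theorem 1 are independent of $m$ for large $m$, with the trace form as $\langle\,,\rangle$. For $\mathfrak k\simeq sl(2)$, condition b) recovers the bound $\mu\ge\frac12(\beta_1+\beta_2)$ of [PZ3], and it admits one more $\mathfrak k$-type when $\beta_1+\beta_2$ is odd. Theorem 3 also covers modules of infinite type, without assuming that $\mathfrak t$ contains a regular element of $\mathfrak g$. For symmetric pairs, Theorem 5 c) is related to Delorme's description [D] of the action of $U(\mathfrak g)^{\mathfrak k}$ on minimal $\mathfrak k$-types.

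The problem left open is the classification of simple modules which contain a $\mathfrak k$-type $\delta$ with $\operatorname{Re}\delta+\rho\in\Pi$. For these, Theorem 2 has $\mathfrak q=\mathfrak g$ and gives no information. Since $\lambda+\rho_{\mathfrak u}$ extends to a character of $\mathfrak l$, Theorem 2 reduces the classification of all other simple $(\mathfrak g,\mathfrak k)$-modules to this same problem for proper Levi subalgebras. When $\mathfrak k$ is semisimple, only finitely many $\mathfrak k$-types satisfy $\delta+\rho\in\Pi$. Theorem 4 shows that, outside its list, even some finite dimensional modules cannot be reached by the construction of [PZ2]. It would be interesting to find a substitute for the principal series which accounts for these small $\mathfrak k$-types for an arbitrary pair.

## References

[BPT] C. Bu, T. Pădurariu, Y. Toda, *Semiorthogonal decompositions for stacks*, arXiv:2605.25976.

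[D] P. Delorme, *Homomorphismes de Harish-Chandra liés aux K-types minimaux des séries principales généralisées des groupes de Lie réductifs connexes*, Ann. Sci. École Norm. Sup. 17 (1984).

[Ki] M. Kitagawa, *Construction of irreducible $\mathcal U(\mathfrak g)^{G'}$-modules and discretely decomposable restrictions*, SIGMA 21 (2025), 095.

[KV] A. Knapp, D. Vogan, *Cohomological Induction and Unitary Representations*, Princeton University Press, 1995.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[Pa] D. Panyushev, *Complexity and rank of homogeneous spaces*, Geom. Dedicata 34 (1990).

[PSZ] I. Penkov, V. Serganova, G. Zuckerman, *On categories of admissible $(\mathfrak g,sl(2))$-modules*, arXiv:1604.04672.

[PZ1] I. Penkov, G. Zuckerman, *Generalized Harish-Chandra modules with generic minimal $\mathfrak k$-type*, Asian J. Math. 8 (2004); arXiv:math/0409285.

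[PZ2] I. Penkov, G. Zuckerman, *A construction of generalized Harish-Chandra modules with arbitrary minimal $\mathfrak k$-type*, Canad. Math. Bull. 50 (2007).

[PZ3] I. Penkov, G. Zuckerman, *On the structure of the fundamental series of generalized Harish-Chandra modules*, arXiv:1109.1804.

[PZ4] I. Penkov, G. Zuckerman, *Algebraic methods in the theory of generalized Harish-Chandra modules*, arXiv:1310.8058.

[PZ5] I. Penkov, G. Zuckerman, *On the existence of infinite-dimensional generalized Harish-Chandra modules*, arXiv:1807.02005.

[R] N. Ressayre, *Spherical homogeneous spaces of minimal rank*, arXiv:0909.0653.

[SB] Š. Špenko, M. Van den Bergh, *Semi-orthogonal decompositions of GIT quotient stacks*, arXiv:1603.02858.

[SV] S. Salamanca-Riba, D. Vogan, *On the classification of unitary representations of reductive Lie groups*, Ann. of Math. 148 (1998).

[V] D. Vogan, *Representations of Real Reductive Lie Groups*, Birkhäuser, 1981.
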